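\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage[breaklinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{utheorem}{Theorem}
\renewcommand{\theutheorem}{\Alph{utheorem}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
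\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\step}[2]{\par\smallskip\noindent\textit{Step #1: #2}\par\nopagebreak}

\begin{document}
\title[A zero--one law for negativity-preserving transforms]
{Negativity-preserving transforms: a zero--one law\\
and rigidity in fixed dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Belton, Guillot, Khare and Putinar classified the functions which, acting
entrywise on tuples of real symmetric matrices with prescribed negativity,
produce at most $l$ negative eigenvalues in every dimension. We prove that
any function which fails to do so for every $l$ produces $n \times n$
matrices with $n - o(n)$ negative eigenvalues. In the positive
semidefinite case, this strengthens Schoenberg's theorem. We also show
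that the separation of variables in their classification is forced by a
single dimension. The least such dimension is asymptotic to $l$, apart
from one family of cases where it is asymptotic to $2l$. For the
transforms preserving the matrices with at most $k \geq 1$ negative
eigenvalues, it is exactly $k + 3$. No regularity is assumed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}\label{Sintro}

Few functions can be applied to the entries of every positive semidefinite
matrix without creating a negative eigenvalue. Schoenberg identified them
in 1942, while studying positive definite functions on spheres. We show
here that, additive constants aside, each function missing from his list
can turn almost the whole spectrum negative, and that the same happens for
indefinite matrices.

Throughout, $0 < \rho \leq \infty$ and $I$ is one of the intervals
$(0,\rho)$, $[0,\rho)$ and $(-\rho,\rho)$. We write $f[A]$ for the matrix
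$( f(a_{ij}) )$. The modern form of Schoenberg's result reads as follows.

\begin{theorem}[\cite{Schoenberg,Rudin,Vasudeva,BGKP-hankel}]\label{Tsch}
Let $f : I \to \R$. The transform $f[-]$ preserves positive
semidefiniteness in all dimensions if and only if $f$ is the sum of a
power series with non-negative coefficients.
\end{theorem}

Versions for several variables appear in \cite{FMP,BGKP-hankel}. Belton,
Guillot, Khare and Putinar \cite{BGKP} extended these to indefinite
matrices, and we need some terminology to state their main theorem.

Fix integers $m \geq 1$ and $m_0 \in \{ 0, \ldots, m \}$, and non-negative
integers $k_1, \ldots, k_m$ such that $k_p = 0$ exactly when $p \leq m_0$.
We write $\bx \in \R^m$ as $(\bx', \bx'')$, where $\bx'$ consists of the
first $m_0$ coordinates. The number of negative eigenvalues of a real
symmetric matrix $A$, with multiplicity, is denoted by $n_-(A)$.

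\begin{definition}
A \emph{test tuple of size $n$} is a tuple
$\bA = (A^{(1)}, \ldots, A^{(m)})$ of symmetric $n \times n$ matrices with
entries in $I$ such that $n_-(A^{(p)}) \leq k_p$ for all $p$. For
$f : I^m \to \R$, let
$f[\bA] := \bigl( f(a^{(1)}_{ij}, \ldots, a^{(m)}_{ij}) \bigr)$ and
\[
\nu_f(n) := \max\{ n_-(f[\bA]) : \bA \text{ is a test tuple of size } n \}.
\]
The function $f$ is \emph{split} if there are a function $F$ and constants
$c_p \geq 0$ such that
\begin{equation}\label{Esplit}
f(\bx) = F(\bx') + \sum_{p > m_0} c_p x_p = F(\bx') + \bc \cdot \bx''
\end{equation}
on $I^m$. It is \emph{standard} if, moreover, $F$ is the sum of a power
series whose coefficients are non-negative, except perhaps for the
constant term $c_0$. In this case we let
\[
\ell(f) := 1_{c_0 < 0} + \sum_{p > m_0 :\ c_p > 0} k_p.
\]
\end{definition}

When $m_0 = 0$, the split and the standard functions coincide: they are
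the affine functions with non-negative slopes.

\begin{theorem}[\cite{BGKP}]\label{Tbgkp}
Let $f : I^m \to \R$ and let $l \geq 0$ be an integer. Then
$\nu_f(n) \leq l$ for all $n$ if and only if $f$ is standard and
$\ell(f) \leq l$.
\end{theorem}

Both theorems impose one bound in all dimensions at once. For positivity
preservers, the problem in a fixed dimension has a long history, including
work of Horn \cite{Horn}, FitzGerald and Horn \cite{FH}, Belton, Guillot,
Khare and Putinar \cite{BGKP-fixed}, and Khare and Tao \cite{KT}. It was
recently solved on $(0,\rho)$ by Bouthat and Guillot \cite{BG}. The
fixed-dimensional result closest to ours is due to Guillot, Gupta,
Vishwakarma and Yip \cite{GGVY}: for $n \geq 3$, only the positive
homotheties of $\R$ preserve both the positive semidefinite $n \times n$
matrices and their complement. Preservers of Lorentz--Gram matrices are
classified in \cite{BGKP-Lob}. As far as we know, the following questions
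have not been answered.
\begin{itemize}
\item How fast must $\nu_f(n)$ grow when $f$ is not standard?
\item Does the bound $\nu_f(n) \leq l$ for a single $n$ force the form
\eqref{Esplit}, and how large must $n$ be?
\end{itemize}

\subsection{A zero--one law}

The first question has the strongest answer possible at the level of
proportions.

\begin{utheorem}\label{Tlaw}
For any function $f : I^m \to \R$, exactly one of the following holds.
\begin{enumerate}
\item The function $f$ is standard, and $\nu_f(n) = \ell(f)$ for all
$n > \ell(f)$.
\item The ratio $\nu_f(n) / n$ tends to $1$ as $n \to \infty$.
\end{enumerate}
\end{utheorem}

Thus $f$ is standard as soon as $\nu_f(n) \leq \theta n$ for some
$\theta < 1$ and infinitely many $n$. For $\theta = 1$, this condition is
vacuous. The case $m = m_0 = 1$ sharpens Theorem~\ref{Tsch}.

\begin{corollary}
Let $f : I \to \R$ and $\epsilon > 0$. Suppose that, for infinitely many
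$n$, the matrix $f[A]$ has at least $\epsilon n$ non-negative eigenvalues
whenever $A \in I^{n \times n}$ is positive semidefinite. Then
$f(x) = \sum_{j \geq 0} c_j x^j$ on $I$, with $c_j \geq 0$ for all
$j \geq 1$.
\end{corollary}

\subsection{Transforms in a fixed dimension}

If $m_0 \geq 1$, one cannot expect a single dimension to force $f$ to be
standard: on $(0,\rho)$, every real power $x^\alpha$ with
$\alpha \geq n - 2$ preserves positivity in dimension $n$ \cite{FH}. The
separation of variables, however, is visible in one dimension.

Suppose that $m_0 < m$ and let $k := \min\{ k_p : p > m_0 \}$. For an
integer $l \geq 0$, let $N(l)$ be the least $n$ such that every
$f : I^m \to \R$ with $\nu_f(n) \leq l$ is split. Since $\nu_f$ is
non-decreasing, every $n \geq N(l)$ has the same property. We say that we
are in the \emph{exceptional case} if $m_0 \geq 1$ and $I = (-\rho,\rho)$
with $\rho < \infty$.

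\begin{utheorem}\label{Tfixed}
Suppose that $m_0 < m$. Then $N(l)$ is finite, and the following hold. The
implied constants are absolute, and $l \geq 1$ in the first two parts.
\begin{enumerate}
\item Outside the exceptional case, every function $f$ which is not split
satisfies $\nu_f(n) \geq n - 8 n^{5/6}$ for all $n$, and
\[
l + \tfrac12 ( \log_2 l - k ) < N(l) \leq l + O(l^{5/6}).
\]
\item In the exceptional case, $2l + 2 \leq N(l) \leq 2l + O(\sqrt{l})$.
\item If $m_0 = 0$ then $N(l) \leq 2l + 4$ for all $l$, and
\[
N(l) = l + 2 \ \text{ if } 0 \leq l < k, \qquad
N(l) = l + 3 \ \text{ if } k \leq l < 2k.
\]
\end{enumerate}
\end{utheorem}

When all the variables are indefinite, this yields the full classification
in one dimension.

\begin{corollary}\label{Cfixed}
Let $m_0 = 0$ and $n \geq N(l)$. Then $\nu_f(n) \leq l$ if and only if $f$
is standard and $\ell(f) \leq l$.

In particular, let $k \geq 1$ and $n \geq k + 3$. A function
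$f : I \to \R$ satisfies $n_-(f[A]) \leq k$ for all symmetric
$A \in I^{n \times n}$ with $n_-(A) \leq k$ if and only if $f$ is constant
or $f(x) = c_0 + c x$ with $c_0 \geq 0$ and $c > 0$. This fails for every
$n \leq k + 2$.
\end{corollary}

The second assertion is the sharp form of \cite[Theorem~1.4]{BGKP}. For
general $l$, Theorem~\ref{Tfixed} gives the leading term of $N(l)$ and
shows that $N(l) - l$ is unbounded. We have not determined the
second-order term; in part~(1), its order lies between $\log l$ and
$l^{5/6}$.

\subsection{Organization of the paper}

Section~\ref{Sdiff} converts finite differences of $f$ into eigenvalues of
large multiplicity. In Section~\ref{Ssep}, we obtain the separation of
variables from a single dimension. Section~\ref{Ssharp} supplies the lower
bounds and exact values which complete Theorem~\ref{Tfixed}.
Theorem~\ref{Tlaw} is proved in Section~\ref{Slaw}. Theorems~\ref{Tsch}
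and~\ref{Tbgkp} are not used in the proofs.

\subsection{Notation}

We let $[a:b]$ denote the set of integers from $a$ to $b$. The identity
matrix, all-ones matrix and all-ones vector are $\Id_n$, $J_n$ and
$\bone_n$, with the size omitted when it is clear. The Schur and Kronecker
products are $\circ$ and $\otimes$. Inequalities and absolute values of
vectors are taken coordinatewise. An $m$-tuple of matrices is also viewed
as one matrix with entries in $\R^m$; thus
$\bt B := (t_1 B, \ldots, t_m B)$ for $\bt \in \R^m$ and a real matrix
$B$. Finally,
\[
\mu_f(n) := n - \nu_f(n) \qquad \text{and} \qquad
D := \{ \bx \in I^m : \bx' \geq \bzero \}.
\]
Note that $D$ is the set of test tuples of size $1$.

\section{Finite differences and negative eigenvalues}\label{Sdiff}

We use the following facts freely. The function $n_-$ is subadditive, and
is unchanged if a row and the matching column are repeated. By
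interlacing, a principal submatrix has no more negative eigenvalues, and
no more non-negative eigenvalues, than the whole matrix. Consequently,
\emph{both $\nu_f$ and $\mu_f$ are non-decreasing}.

For $d \geq 1$ and $\bx$, $\bt_1, \ldots, \bt_d \in \R^m$, let
\[
\Delta_{\bt_1, \ldots, \bt_d} f(\bx) :=
\sum_{B \subseteq [1:d]} (-1)^{|B|}
f\Bigl( \bx + \sum_{j \notin B} \bt_j \Bigr),
\]
provided that all the arguments lie in $I^m$. We call this a \emph{forward
difference of order $d$} if $\bt_j \geq \bzero$ for all $j$. Applying the
formula to each entry defines the matrix
$\Delta_{\bP_1, \ldots, \bP_d} f[\bQ]$ for tuples of matrices $\bQ$,
$\bP_1, \ldots, \bP_d$.

For $M \geq 1$ and $B \subseteq [1:d]$, let $H_B$ be the zero--one matrix,
indexed by $[1:M]^d$, which marks the pairs of words that differ exactly
in the positions in $B$. It is a Kronecker product, with factor
$J_M - \Id_M$ in these positions and $\Id_M$ elsewhere. The matrices $H_B$
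have disjoint supports, their sum is $J$, and
\begin{equation}\label{Ehamming}
H_B \text{ acts as the scalar } (-1)^{|B|} \text{ on }
(\bone_M^\perp)^{\otimes d},
\end{equation}
a space of dimension $(M-1)^d$. This familiar property of products of
complete graphs gives our basic tool. The case $d = 1$ is a variant of the
replication trick in \cite{BGKP}.

\begin{lemma}\label{Lamp}
Let $\bQ$ be a test tuple of size $r$ and let $\bP_1, \ldots, \bP_d$ be
$m$-tuples of positive semidefinite $r \times r$ matrices such that
$W := \Delta_{\bP_1, \ldots, \bP_d} f[\bQ]$ is defined. Then
\[
\nu_f(r M^d) \geq (M-1)^d \, n_-(W) \quad \text{for all } M \geq 1,
\qquad \text{and} \qquad
\liminf_{n \to \infty} \frac{\nu_f(n)}{n} \geq \frac{n_-(W)}{r}.
\]
\end{lemma}

\begin{proof}
Let $K_j$ be the zero--one matrix which marks the pairs of words that
agree in position $j$. It is positive semidefinite, so
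\[
\bA := J \otimes \bQ + \sum_{j=1}^d K_j \otimes \bP_j
= \sum_B H_B \otimes \Bigl( \bQ + \sum_{j \notin B} \bP_j \Bigr)
\]
is a test tuple of size $r M^d$. We have
$f[\bA] = \sum_B H_B \otimes f[ \bQ + \sum_{j \notin B} \bP_j ]$, which
acts as $\Id \otimes W$ on $(\bone_M^\perp)^{\otimes d} \otimes \R^r$, by
\eqref{Ehamming}. This proves the first inequality. For the second, choose
$M$ with $r M^d \leq n < r (M+1)^d$ and use the monotonicity of $\nu_f$.
\end{proof}

Taking $r = 1$ and $M = \lceil n^{1/d} \rceil$, we see that if $f$ has a
negative forward difference of order $d$ at a point of $D$, then
\begin{equation}\label{Enegdiff}
\mu_f(n) \leq M^d - (M-1)^d \leq d \lceil n^{1/d} \rceil^{d-1}
\qquad \text{for all } n.
\end{equation}
The right-hand side equals $1$ if $d = 1$, and is at most $12 n^{2/3}$ if
$d \leq 3$. When there are no such differences, regularity follows by a
classical argument.

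\begin{lemma}\label{Lreg}
Let $\phi$ be a real function on an interval $U$ that does not contain its
right endpoint. If its forward differences of orders $1$ and $2$ are
non-negative, then $\phi$ is non-decreasing, convex and continuous on $U$.
If those of order $3$ are also non-negative, then $\phi$ has a
non-decreasing convex derivative on the interior of $U$.
\end{lemma}

\begin{proof}
A monotone midpoint-convex function is convex and continuous on the
interior of $U$. If $U$ contains its left endpoint $a$, continuity there
follows from monotonicity and the inequality
$2 \phi(a+s) \leq \phi(a) + \phi(a+2s)$. Under the further hypothesis, the
functions $(\phi(\cdot + h) - \phi)/h$, for $h > 0$, are non-decreasing
and convex. So is their limit, the right derivative of $\phi$, which is
therefore continuous on the interior of $U$. A convex function with a
continuous right derivative is differentiable.
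\end{proof}

We end this section with the count for standard functions. Apart from
keeping track of the dimension, it is contained in \cite{BGKP}.

\begin{lemma}\label{Lstd}
If $f$ is standard then
$\min\{ \ell(f), n-1 \} \leq \nu_f(n) \leq \ell(f)$ for all $n$.
\end{lemma}

\begin{proof}
By the Schur product theorem,
$f[\bA] - c_0 J - \sum_{p > m_0} c_p A^{(p)}$ is positive semidefinite for
every test tuple $\bA$. This gives the upper bound.

For the lower bound, let $K := \ell(f) - 1_{c_0 < 0}$. For the indices
$p > m_0$ with $c_p > 0$, choose diagonal zero--one matrices $E_p$ with
disjoint supports, of rank at most $k_p$ and total rank
$\min\{ K, n-1 \}$. Let $E_p := 0$ for all other $p$. For
$a \in (0,\rho)$, the matrices $A^{(p)} := a J - \frac{a}{2} E_p$ form a
test tuple, and
\[
f[\bA] = f(a \bone) J - \frac{a}{2} \sum_{p > m_0} c_p E_p.
\]
The vector $\bone_n$ and any $n-1$ coordinate vectors are linearly
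independent, so Sylvester's law of inertia gives
$n_-(f[\bA]) = \min\{ K, n-1 \} + 1_{f(a \bone) < 0}$. If $c_0 < 0$ then
$f(a \bone) < 0$ for small $a$, and the claim follows.
\end{proof}

\section{Separation of variables in a fixed dimension}\label{Ssep}

In this section and the next, $m_0 < m$. Our main goal here is the
following result.

\begin{proposition}\label{Psep}
If $\mu_f(n) > 8 n^{5/6}$ for some $n$, then $f$ has the form
\eqref{Esplit} on $D$.
\end{proposition}

The proof combines three ingredients:
\begin{itemize}
\item[(a)] a linear combination of translates and dilates of a partial
derivative of $f$ that agrees with the identity on a finite set;
\item[(b)] parallel classes of lines in a finite plane, which realize this
combination inside a single matrix;
\item[(c)] a positive definite Cauchy matrix, which turns it into negative
eigenvalues.
\end{itemize}
The first is provided by the next lemma. Its proof is the usual argument
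for the linear independence of ridge functions; see \cite{Pinkus}.

\begin{lemma}\label{Lridge}
Let $g$ be continuous on an open interval $U$, and either a non-constant
polynomial or not a polynomial on any open subinterval. Let
$X \subseteq \R$ have $T \geq 2$ elements, and let $\Omega \subseteq \R^2$
be a non-empty open set such that $a - b x \in U$ whenever
$(a,b) \in \Omega$ and $x \in X$. There exist $(a_j, b_j) \in \Omega$ and
$\lambda_j \in \R$ such that
\[
\sum_{j=1}^T \lambda_j \, g(a_j - b_j x) = x \qquad \text{for all } x \in X.
\]
\end{lemma}

\begin{proof}
We must show that $(x)_{x \in X}$ lies in the span of the vectors
$( g(a - b x) )_{x \in X}$, which has dimension at most $T$. Suppose that
$\sum_x w_x g(a - b x) = 0$ on $\Omega$; it suffices to prove that
$\sum_x w_x x = 0$. If $g$ is a polynomial of degree $e \geq 1$, this
follows by applying $\partial_a^{e-1} \partial_b$.

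Otherwise, fix $x \in X$ and apply
$\prod_{y \in X \setminus \{x\}} ( \partial_b + y \partial_a )$ in the
sense of distributions. The factor indexed by $y$ annihilates $g(a - b y)$
and acts on $g(a - b x)$ as $(y - x) \partial_a$. Hence
$w_x \, \partial_a^{T-1} g(a - b x) = 0$ on $\Omega$. As $g$ is nowhere a
polynomial, $w_x = 0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Psep}]
Since $\mu_f(n) \leq n$, we have $n > 8^6$, and so
$\mu_f(n) > 12 n^{2/3}$. By \eqref{Enegdiff}, the forward differences of
$f$ of orders $1$, $2$ and $3$ are non-negative on $D$. By
Lemma~\ref{Lreg}, the first-order partial derivatives of $f$ exist on
$(0,\rho)^m$.

Fix $p > m_0$, $i \in [1:m]$ and $\bx \in (0,\rho)^m$, and let
\[
g(y) := (\partial_i f)(x_1, \ldots, x_{p-1}, y, x_{p+1}, \ldots, x_m)
\qquad (0 < y < \rho).
\]
This function and its forward differences of orders $1$ and $2$ are limits
of non-negative quantities. Hence $g$ is non-negative, non-decreasing,
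convex and continuous.

We claim that $g$ is constant. If not, it is positive and strictly
increasing on an open interval $U \subseteq (0,\rho)$. If $g$ is a
polynomial on some open subinterval of $U$, we replace $U$ by that
subinterval, so that Lemma~\ref{Lridge} applies in either case. Steps~1
to~3 derive a contradiction.

\step{1}{A matrix with at most one negative eigenvalue.}

Let $r := \lfloor n^{1/6} \rfloor \geq 8$ and $T := 2r - 1$, and let $q$
be the power of $2$ with $r^2 \leq q < 2 r^2$. Put
$\bs := (2^{-1}, \ldots, 2^{-r})^\top$ and $Z := \bs \bs^\top$. The set
$X$ of entries of $Z$ has $T$ elements. Choose $a_0 < a_*$ in $U$ and
$b_0 > 0$ with $a_0 - b_0 \in U$, and let
\[
\Omega := \{ (a,b) : 0 < T(a - a_0) < a_* - a_0, \ \
0 < T(b_0 - b) < b_0 \}.
\]
If $(a,b) \in \Omega$ and $x \in X$ then
$a - b x \in (a_0 - b_0, a_*) \subseteq U$. Take $(a_j, b_j)$ and
$\lambda_j$ from Lemma~\ref{Lridge}, and set $Q_j := a_j J_r - b_j Z$ for
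$j \in [0:T]$. Then
\begin{equation}\label{Ecombo}
\sum_{j=1}^T \lambda_j \, g[Q_j] = Z.
\end{equation}
By the definition of $\Omega$, the matrices
\[
Y_j := Q_j - Q_0 \quad (j \in [1:T]) \qquad \text{and} \qquad
Y_* := a_* J_r - Q_0 - \sum_{j=1}^T Y_j
\]
are positive linear combinations of $J_r$ and $Z$, and so are positive
semidefinite.

Choose $T$ of the $q + 1$ directions in the plane $\mathbb{F}_q^2$. Let
$L_j$ be the zero--one matrix which marks the pairs of points, equal or
not, that lie on a common line in the $j$th direction. Then $L_j$ is
positive semidefinite of rank $q$, and the matrices $L_j - \Id$ have
disjoint supports. Define
\[
Q := J_{q^2} \otimes Q_0 + \sum_{j=1}^T L_j \otimes Y_j
+ \Id_{q^2} \otimes Y_*,
\]
a matrix of size $R := r q^2$ with $n_-(Q) \leq n_-(Q_0) \leq 1$. Its
diagonal blocks equal $a_* J_r$. The block indexed by two distinct points
equals $Q_j$ if they determine the $j$th direction, and $Q_0$ if they
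determine none of the chosen directions. In particular, $Q$ has entries
in $U$.

\step{2}{There is a positive semidefinite matrix $P$ such that
$n_-( g[Q] \circ P ) \geq (1 - 3/r) R$.}

Choose $\Lambda$ so large that
$\Lambda \Id + \sum_j \lambda_j (L_j - \Id)$ is positive semidefinite and
$C := \Lambda g(a_*) > 1$. The matrix
\[
\Bigl( \frac{1}{C - s_u s_v} \Bigr)_{u,v=1}^r
= \sum_{e=0}^\infty C^{-e-1} \bs^{\circ e} (\bs^{\circ e})^\top
\]
is positive definite, because the entries of $\bs$ are distinct. Subtract
$\delta \Id_r$ from it, with $\delta > 0$ small, to obtain a positive
definite matrix $\Pi$. Then
\begin{equation}\label{Ecauchy}
(C J_r - Z) \circ \Pi
= J_r - \delta \operatorname{diag}( C - s_1^2, \ldots, C - s_r^2 ),
\end{equation}
and the quadratic form of this matrix is negative definite on
$\bone_r^\perp$. Now let
\[
P := \Bigl( \Lambda \Id + \sum_{j=1}^T \lambda_j (L_j - \Id) \Bigr)
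\otimes \Pi.
\]
This matrix is positive semidefinite, and the block structure of $Q$ gives
\[
g[Q] \circ P = \Id \otimes C \Pi
+ \sum_{j=1}^T \lambda_j (L_j - \Id) \otimes ( g[Q_j] \circ \Pi ).
\]
The space $V := \bigcap_j \ker L_j$ has dimension at least
$q^2 - T q \geq (1 - 2/r) q^2$. By \eqref{Ecombo}, the matrix
$g[Q] \circ P$ acts on $V \otimes \R^r$ as
$\Id \otimes ( (C J_r - Z) \circ \Pi )$. By \eqref{Ecauchy}, it has at
least $(r-1) \dim V \geq (1 - 3/r) R$ negative eigenvalues.

\step{3}{The function $g$ is constant.}

Let $\bQ$ be the test tuple with $p$th component $Q$ and $j$th component
$x_j J$ for $j \neq p$. Let $\bP$ have $i$th component $P$ and all other
components zero. Then
\[
\epsilon^{-1} \Delta_{\epsilon \bP} f[\bQ] \to g[Q] \circ P
\qquad \text{as } \epsilon \to 0^+,
\]
so $n_-( \Delta_{\epsilon \bP} f[\bQ] ) \geq (1 - 3/r) R$ for small
$\epsilon > 0$. Apply Lemma~\ref{Lamp} with $d = 1$ and
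$M := \lceil n/R \rceil$. Since $(M-1) R < n$ and $n^{1/6} < 9r/8$, we
obtain
\[
\mu_f(n) \leq \mu_f(M R) \leq R + \frac{3 (M-1) R}{r}
\leq 4 r^5 + \frac{3n}{r} \leq \Bigl( 4 + \frac{27}{8} \Bigr) n^{5/6}.
\]
This contradicts the hypothesis, and proves the claim.

\step{4}{The function $f$ has the form \eqref{Esplit} on $(0,\rho)^m$.}

We have shown that $\partial_i f$ is independent of $x_p$ for all $i$ and
all $p > m_0$. The case $i = p$ shows that $f$ is affine in $x_p$. Its
slope is a difference quotient of $f$ in $x_p$, so the cases $i \neq p$
show that the slope has zero partial derivatives in the other variables.
It is therefore a constant $c_p$, and $c_p \geq 0$ by monotonicity. Hence
$f(\bx) - \bc \cdot \bx''$ is a function $F(\bx')$ on $(0,\rho)^m$.

\step{5}{Extension to $D$.}

Suppose first that $\bx \in D$ and $\bx' \in (0,\rho)^{m_0}$. Choose
$\bz \in (0,\rho)^m$ with $\bz' = \bx'$ and $\bz'' \geq \bx''$, and let
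$\phi(s) := f( \bx + s(\bz - \bx) )$ for $s \in [0,1)$. By
Lemma~\ref{Lreg}, $\phi$ is continuous and $\phi'$ is non-decreasing and
convex on $(0,1)$. By Step~4, $\phi'$ is constant near $1$, and so it is
constant on $(0,1)$. Thus $\phi$ is affine, and \eqref{Esplit} holds at
$\bx$. For general $\bx \in D$, Lemma~\ref{Lreg} now gives
\[
f(\bx) = \lim_{s \to 0^+} f(\bx' + s \bone, \bx'')
= \lim_{s \to 0^+} F(\bx' + s \bone) + \bc \cdot \bx''. \qedhere
\]
\end{proof}

We have $D = I^m$ unless $I = (-\rho,\rho)$ and $m_0 \geq 1$. The next
result handles the remaining points.

\begin{proposition}\label{Poutside}
Let $I = (-\rho,\rho)$ and $m_0 \geq 1$. Suppose that $f$ has the form
\eqref{Esplit} on $D$, but is not split. Then
\[
\nu_f(r M^2) \geq (r-1) (M-1)^2 \qquad \text{for all } M \geq 1,
\]
where $r = 2$ if $\rho < \infty$, and $r \geq 2$ is arbitrary if
$\rho = \infty$.
\end{proposition}

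\begin{proof}
The function $f(\bx) - \bc \cdot \bx''$ does not depend on $\bx'$ alone,
and any two points of $I^{m - m_0}$ have a common upper bound there. Hence
there exist $\by$ and $\bt \geq \bzero$ such that
\[
h(\bu) := f(\bu, \by + \bt) - f(\bu, \by) \qquad (\bu \in I^{m_0})
\]
differs from $\bc \cdot \bt$ at some point $\bu_0$. On the other hand,
$h(\bu) = \bc \cdot \bt$ whenever $\bu \geq \bzero$. Dividing the segment
from $\bzero$ to $\bu_0$ into short pieces, and orienting one of them
suitably, we find $\bu$ and $\bv$ such that $h(\bu + \bv) > h(\bu)$ and
$|\bu| + |\bv| \in I^{m_0}$.

The components of $\bE(\bu) := \bu (J_r - \Id_r) + (r-1) |\bu| \Id_r$ are
positive semidefinite, by diagonal dominance, as are those of $\bE(\bv)$.
Let $\bQ := ( \bE(\bu), \by J_r )$, $\bP_1 := ( \bE(\bv), \bzero )$ and
$\bP_2 := ( \bzero, \bt J_r )$. The restriction on $r$ keeps all entries
in $I$, and
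\[
\Delta_{\bP_1, \bP_2} f[\bQ] = h[ \bE(\bu) + \bE(\bv) ] - h[ \bE(\bu) ]
= \bigl( h(\bu + \bv) - h(\bu) \bigr) (J_r - \Id_r).
\]
This matrix has $r - 1$ negative eigenvalues, so Lemma~\ref{Lamp} gives
the result.
\end{proof}

\section{Thresholds for the dimension}\label{Ssharp}

We begin with two families of functions that are not split, yet create
few negative eigenvalues in a given dimension. Recall that
$k = \min\{ k_p : p > m_0 \}$.

\begin{lemma}\label{Lramsey}
If $s \geq 1$ is an integer and $l + s \geq \binom{2s + k - 2}{s - 1}$,
then $N(l) > l + s$.
\end{lemma}

\begin{proof}
Choose $p$ with $k_p = k$ and $c \in (0,\rho)$. The function
$f(\bx) := \max\{ x_p, c \}$ is not split. Given a test tuple $\bA$ of
size $l + s$, color a pair $\{ i, j \}$ of distinct indices red if
$a^{(p)}_{ij} < c$, and blue otherwise. The Erd\H{o}s--Szekeres bound
\cite{ES} states that a red--blue coloring of the pairs from
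$\binom{s + t - 2}{s - 1}$ points has a red clique of size $s$ or a blue
clique of size $t$. We take $t = s + k$.

On a red clique, $f[\bA]$ is $c J$ plus a non-negative diagonal matrix, so
is positive semidefinite. On a blue clique, it is a principal submatrix of
$A^{(p)}$ plus a non-negative diagonal matrix, so has at most $k$ negative
eigenvalues. In both cases, $f[\bA]$ has at least $s$ non-negative
eigenvalues. Hence $\nu_f(l + s) \leq l$.
\end{proof}

\begin{lemma}\label{Lbip}
In the exceptional case, $N(l) \geq 2l + 2$.
\end{lemma}

\begin{proof}
Let $n := 2l + 1$ and $c := -\rho \cos( \pi / (2n) )$. Define
$f(\bx) := x_m$ if $x_1 < c$, and $f(\bx) := 0$ otherwise. This function
is not split. If $\bA$ is a test tuple of size $n$, then $A^{(1)}$ is the
Gram matrix of vectors $\xi_1, \ldots, \xi_n$ with
$\| \xi_i \|^2 < \rho$. Join $i$ to $j$ when $a^{(1)}_{ij} < c$. For such
a pair, the vectors are non-zero and the angle between $\xi_i$ and
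$-\xi_j$ is less than $\pi / (2n)$. An odd cycle through $i$ would make
the angle between $\xi_i$ and $-\xi_i$ less than $\pi / 2$, so the graph
is bipartite. Thus $f[\bA]$ has a zero principal submatrix of size
$l + 1$, and $\nu_f(n) \leq l$.
\end{proof}

The exact values come from Jensen's functional equation, in the following
form.

\begin{lemma}\label{Ljensen}
Let $f : I^m \to \R$ be non-decreasing in each variable, and suppose that
\begin{equation}\label{Ejensen}
f(\bb) - f(\bb - \bt) = f(\bb + \bt) - f(\bb)
\quad \text{whenever } \bb, \bt \geq \bzero
\text{ and } \bb \pm \bt \in I^m.
\end{equation}
Then $f$ is affine, with non-negative slopes.
\end{lemma}

\begin{proof}
On each segment in $(0,\rho)^m$ with non-negative direction, $f$ is a
monotone solution of Jensen's equation, so is affine. Being affine in each
variable, $f$ is a polynomial on $(0,\rho)^m$. Its Hessian form vanishes
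on all non-negative vectors, and hence vanishes. Thus $f$ agrees on
$(0,\rho)^m$ with an affine function $f_0$. Given $\bx \in I^m$, choose
$\bz \in I^m$ with $z_p > |x_p|$ for all $p$, and take
$\bb = (\bz + \bx)/2$ and $\bt = (\bz - \bx)/2$. Then
$f(\bx) = 2 f_0(\bb) - f_0(\bz) = f_0(\bx)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tfixed}]
(1) Suppose that $\mu_f(n) > 8 n^{5/6}$, so that $n > 8^6$. By
Proposition~\ref{Psep}, $f$ has the form \eqref{Esplit} on $D$. If $f$ is
not split then $D \neq I^m$, so $I = \R$ and $m_0 \geq 1$.
Proposition~\ref{Poutside}, with $r = M = \lceil n^{1/3} \rceil$, then
gives $\mu_f(n) \leq M^3 - (M-1)^3 \leq 12 n^{2/3}$, a contradiction. This
proves the first assertion. It follows that $N(l) \leq n$ whenever
$n - 8 n^{5/6} > l$, which gives the upper bound.

For the lower bound, apply Lemma~\ref{Lramsey} with $s = 1$ if
$\log_2 l < k$. Otherwise, apply it with
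$s = \lfloor (\log_2 l - k)/2 \rfloor + 1$, noting that
$\binom{2s + k - 2}{s - 1} \leq 2^{2s + k - 2} \leq l$.

\smallskip
(2) The lower bound is Lemma~\ref{Lbip}. Let
$M := \lfloor \sqrt{l} \rfloor + 2$, so that $(M-1)^2 > l$. By
Propositions~\ref{Psep} and~\ref{Poutside}, $N(l) \leq n$ whenever
$n \geq 2 M^2$ and $n - 8 n^{5/6} > l$. For all large $l$, we may take
$n = 2 M^2$.

\smallskip
(3) Now $D = I^m$. Lemma~\ref{Lramsey}, with $s = 1$ and $s = 2$, shows
that $N(l) \geq l + 2$, and that $N(l) \geq l + 3$ if $l \geq k$. For the
upper bounds, suppose that $\nu_f(n) \leq l$ for some $n \geq l + 2$. Then
$\mu_f(n) \geq 2$, so $f$ is non-decreasing in each variable, by
\eqref{Enegdiff}. Given $\bb$ and $\bt$ as in \eqref{Ejensen}, we write
\[
\alpha := f(\bb) - f(\bb - \bt) \geq 0 \qquad \text{and} \qquad
\beta := f(\bb + \bt) - f(\bb) \geq 0.
\]

\step{1}{If $l < k$ and $n = l + 2$, then $f$ is constant.}

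Let $\bx$, $\ba \in I^m$ with $\ba \geq |\bx|$. The $p$th component of
$\bA := \ba J_n - (\ba - \bx) \Id_n$ has the eigenvalue
$(n-1) a_p + x_p \geq 0$, and $n - 1 \leq k$, so $\bA$ is a test tuple. If
$f(\bx) < f(\ba)$ then $f[\bA] = f(\ba) J - (f(\ba) - f(\bx)) \Id$ has at
least $l + 1$ negative eigenvalues. Hence $f(\bx) = f(\ba)$. The same
$\ba$ can be used for any two given points $\bx$, so $f$ is constant.

\step{2}{If $l < 2k$ and $n = l + 3$, then \eqref{Ejensen} holds.}

Here $\mu_f(2k + 2) \geq \mu_f(n) \geq 3$, so
$\nu_f(2k + 1) \leq \nu_f(2k + 2) < 2k$. We contradict this when
$\alpha \neq \beta$, using test tuples $\bA := \bb J + \bt B$, where $B$
has entries in $\{ 0, \pm 1 \}$ and $n_-(B) = k$.

If $\alpha > \beta$, take
\[
B := [0] \oplus
\begin{bmatrix} -1 & 1 \\ 1 & -1 \end{bmatrix}^{\oplus k},
\qquad \text{so that} \qquad
f[\bA] = f(\bb) J + \left( [0] \oplus
\begin{bmatrix} -\alpha & \beta \\ \beta & -\alpha \end{bmatrix}^{\oplus k}
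\right).
\]
The last $k$ blocks are negative definite, and no non-zero vector in
$\bone_{2k+1}^\perp$ is supported on the first coordinate. The form of
$f[\bA]$ is therefore negative definite on $\bone_{2k+1}^\perp$, and
$\nu_f(2k + 1) \geq 2k$.

If $\alpha < \beta$, take
$B := \Id_2 \otimes J_{k+1} - J_2 \otimes \Id_{k+1}$. Its eigenvalues are
$k + 1$ and $k - 1$, together with $k$ copies each of $0$ and $-2$. The
matrix
\[
f[\bA] = f(\bb) J + \beta \, \Id_2 \otimes (J_{k+1} - \Id_{k+1})
- \alpha (J_2 - \Id_2) \otimes \Id_{k+1}
\]
acts on $\R^2 \otimes \bone_{k+1}^\perp$ as
$-\left[ \begin{smallmatrix} \beta & \alpha \\ \alpha & \beta
\end{smallmatrix} \right] \otimes \Id$, which is negative definite. Hence
$\nu_f(2k + 2) \geq 2k$.

\step{3}{If $n = 2l + 4$, then \eqref{Ejensen} holds.}

Let $\bP := \bt J_2$, and let $\bQ$ be either
$\left[ \begin{smallmatrix} \bb & \bb - \bt \\ \bb - \bt & \bb
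\end{smallmatrix} \right]$ or
$\left[ \begin{smallmatrix} \bb & \bb \\ \bb & \bb - \bt
\end{smallmatrix} \right]$.
Each component of $\bQ$ has a non-negative diagonal entry, so $\bQ$ is a
test tuple. At the vector $(1,-1)$, the form of $\Delta_{\bP} f[\bQ]$
equals $2(\beta - \alpha)$ in the first case and $\alpha - \beta$ in the
second. If $\alpha \neq \beta$ then one of these is negative, and
Lemma~\ref{Lamp} with $M = l + 2$ gives $\nu_f(2l + 4) \geq l + 1$, a
contradiction.

In view of Lemma~\ref{Ljensen}, these three steps give the upper bounds
in~(3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cfixed}]
If $\nu_f(n) \leq l$ then $f$ is split, and so standard. As
$n \geq l + 2$, Lemma~\ref{Lstd} gives $\ell(f) \leq l$. The same lemma
gives the converse. The remaining assertions are the case $m = 1$ and
$l = k$, where $N(l) = k + 3$.
\end{proof}

\section{The zero--one law}\label{Slaw}

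On $(0,\rho)^m$, Theorem~\ref{Tlaw} will follow from the previous sections
and the following form of Bernstein's theorem.

\begin{theorem}[{\cite[Theorem~A.1]{BGKP}}]\label{Tbern}
Suppose a smooth function on $(0,\rho)^m$ is non-negative, together with
all its partial derivatives. Then it is represented on $(0,\rho)^m$ by a
power series about the origin with non-negative coefficients.
\end{theorem}

The values of $f$ near $-\rho$ are harder to detect. The proof of
Lemma~\ref{Lbip} shows that, in a positive semidefinite matrix, such
entries form a graph with no short odd cycles. We need graphs of this kind
whose spectrum is nonetheless almost entirely negative. The first step
below is the polynomial method, in the form applied to generalized Kneser
graphs by Haviv \cite{Haviv} and by Golovnev and Haviv \cite{GH}. The
second step removes the weights and makes the inner products equal.

\begin{lemma}\label{Lgraph}
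Let $0 < c < 1$ and $0 \leq \theta < 1$. There exist a simple graph on $R$
vertices, for some $R$, with adjacency matrix $S$, and a positive
semidefinite $R \times R$ matrix $G$ with unit diagonal, such that
$n_-(S) > \theta R$ and $G_{ij} = -c$ whenever $S_{ij} = 1$.
\end{lemma}

\begin{proof}
We proceed in two steps.

\step{1}{A weighted graph.}

Let $V$ be the set of vectors in $\{ \pm 1 \}^n$ with an even number of
negative coordinates. Then $|V| = 2^{n-1}$, and the Hamming distance
$\delta(x,y) = (n - x \cdot y)/2$ is even for all $x$, $y \in V$. Let
$e := \lfloor (1 + c) n / 4 \rfloor$ and
\[
L_{xy} := \prod_{j=1}^e \bigl( 2j - \delta(x,y) \bigr)
\qquad (x, y \in V).
\]
Each column of $L$ is given by a multilinear polynomial in $x$ of degree
at most $e$. Since $(1 + c)/4 < 1/2$, the rank of $L$ is at most
$\sum_{j \leq e} \binom{n}{j} = o(2^n)$. We may therefore fix $n$ so large
that $W := L - 2^e e! \, \Id$ satisfies $n_-(W) > \theta |V|$.

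The symmetric matrix $W$ has integer entries and zero diagonal. If
$W_{xy} \neq 0$ then $\delta(x,y) \geq 2e + 2 > (1 + c) n / 2$, and so
$x \cdot y / n < -c$.

\step{2}{Lifting to a simple graph.}

Write $W = \sum_{t=1}^T \epsilon_t E_t$, where
$\epsilon_t \in \{ \pm 1 \}$ and $E_t$ is the adjacency matrix of a single
edge $\{ x_t, y_t \}$ with $\gamma_t := x_t \cdot y_t / n < -c$. Edges may
be repeated. Partition a set $[1:d]$ into blocks $B_1, \ldots, B_T$ of
size $1$ or $2$, with $(-1)^{|B_t|} = \epsilon_t$. With $H_B$ as in
Section~\ref{Sdiff}, let
\[
S := \sum_{t=1}^T E_t \otimes H_{B_t}, \qquad R := |V| M^d.
\]
The matrices $H_{B_t}$ have disjoint supports, so $S$ is a symmetric
zero--one matrix with zero diagonal. By \eqref{Ehamming}, it acts as
$W \otimes \Id$ on $\R^V \otimes (\bone_M^\perp)^{\otimes d}$. Hence
$n_-(S) \geq n_-(W) (M-1)^d > \theta R$ for large $M$.

For $j \in B_t$, let $\eta_j := ( c / |\gamma_t| )^{1/|B_t|} \in (0,1)$.
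The matrix
\[
G := ( x \cdot y / n )_{x,y \in V} \otimes
\bigotimes_{j=1}^d \bigl( \eta_j J_M + (1 - \eta_j) \Id_M \bigr)
\]
is positive semidefinite and has unit diagonal. On the support of
$E_t \otimes H_{B_t}$, it equals
$\gamma_t \prod_{j \in B_t} \eta_j = -c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tlaw}]
If $f$ is standard then (1) holds and (2) fails, by Lemma~\ref{Lstd}. It
remains to assume that
\[
\theta := \liminf_{n \to \infty} \nu_f(n) / n < 1
\]
and deduce that $f$ is standard.

\step{1}{On $I^m \cap [0,\rho)^m$, the function $f$ agrees with a standard
function $f_0$.}

By Lemma~\ref{Lamp} with $r = 1$, every forward difference of $f$ on $D$
is non-negative. Let $\mathcal{C}$ be the class of functions on
$(0,\rho)^m$ whose forward differences of all positive orders are
non-negative. If $g \in \mathcal{C}$ and $|\by - \bx| \leq s \bone$, with
$s > 0$ small, then $g(\by)$ lies between $g(\bx - s \bone)$ and
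$g(\bx + s \bone)$. Lemma~\ref{Lreg} thus shows that $g$ is continuous. It
also shows that the first-order partial derivatives of $g$ exist. As
limits of difference quotients, they are non-negative and lie in
$\mathcal{C}$. By induction, $f$ is smooth on $(0,\rho)^m$, and its
derivatives of positive order are non-negative.

The function $s \mapsto f(s \bone)$ is convex and non-decreasing on
$(0,\rho)$, so is bounded below. By monotonicity, so is $f$ on
$(0,\rho)^m$. Applying Theorem~\ref{Tbern} to $f$ plus a constant, we see
that $f$ agrees on $(0,\rho)^m$ with a power series $f_0$ whose
non-constant coefficients are non-negative. This series converges
absolutely on $(-\rho,\rho)^m$. Lemma~\ref{Lreg}, applied to
$s \mapsto f(\bx + s \bone)$, extends the equality $f = f_0$ to
$I^m \cap [0,\rho)^m$.

If $m_0 = m$ then $f_0$ is standard. If $m_0 < m$, note that
$\mu_f(n) > 8 n^{5/6}$ for some $n$, because $\theta < 1$. By
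Proposition~\ref{Psep}, $\partial_p f_0$ is constant for all $p > m_0$, so
$f_0$ is again standard.

This completes the proof for $I = (0,\rho)$ and $I = [0,\rho)$. From now
on, $I = (-\rho,\rho)$. We let $\psi(s) := f_0(s \bone)$, and write
$\Delta_h^d$ for the one-variable difference with $d$ increments equal
to $h$.

\step{2}{Let $0 < \sigma < \tau < \rho$. There exist $\gamma > 0$ and
$R \geq 1$ such that}
\begin{equation}\label{Edom}
\gamma \, \Delta_{\bt_1, \ldots, \bt_d} f(\bu)
\leq \Delta_{Rh}^d \psi(\tau)
\end{equation}
\textit{whenever $d \geq 1$, $h > 0$, $\tau + d R h < \rho$,
$\bu \in [-\sigma,\sigma]^m$ and $\bt_1, \ldots, \bt_d \in [-h,h]^m$.}

Take $R$, $S$ and $G$ from Lemma~\ref{Lgraph}, with $c = \sigma / \tau$,
and let $-\gamma$ be the negative eigenvalue of $S$ closest to zero. On
the edges of the graph, $\tau G$ equals $-\sigma$ and $\tau J$ equals
$\tau$. For each $p$, let $Q^{(p)}$ be the convex combination of these two
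matrices which equals $u_p$ on the edges. It is positive semidefinite,
with all diagonal entries equal to $\tau$, so these matrices form a test
tuple $\bQ$.

Let $\bP_j$ have $p$th component $R h \, \Id + (\bt_j)_p S$, which is
positive semidefinite by diagonal dominance. Adding any of the $\bP_j$ to
$\bQ$ leaves all entries at most $\tau + d R h$ in absolute value. Every
$\bP_j$ vanishes at the pairs of distinct non-adjacent vertices, so
\[
\Delta_{\bP_1, \ldots, \bP_d} f[\bQ] = \alpha \, \Id + \beta S,
\qquad \text{where } \alpha := \Delta_{Rh}^d \psi(\tau) \geq 0, \quad
\beta := \Delta_{\bt_1, \ldots, \bt_d} f(\bu).
\]
If $\gamma \beta > \alpha$, this matrix has at least $n_-(S) > \theta R$
negative eigenvalues. That contradicts Lemma~\ref{Lamp} and the definition
of $\theta$, so \eqref{Edom} holds.

\step{3}{The functions $f$ and $f_0$ agree on $I^m$.}

Fix $\bx \in I^m$, choose $\sigma$ and $\tau$ with
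$\| \bx \|_\infty < \sigma < \tau < \rho$, and pick
$\bz \in (0,\sigma)^m$ different from $\bx$. Let
$\bv := (\bz - \bx) / \| \bz - \bx \|_\infty$, and define
$\phi(s) := f(\bx + s \bv)$ on the open interval $U$ where
$\bx + s \bv \in (-\sigma,\sigma)^m$.

Replacing $(\bu, \bt_1)$ with $(\bu + \bt_1, -\bt_1)$ changes the sign of
the left-hand side of \eqref{Edom}. Hence
\[
| \Delta_h^d \phi(s) | \leq \gamma^{-1} \Delta_{Rh}^d \psi(\tau)
\qquad \text{if } s, \ s + d h \in U \text{ and } \tau + d R h < \rho.
\]
The case $d = 1$ shows that $\phi$ is continuous. Divide by $h^d$ and let
$h \to 0^+$. It follows that the $d$th distributional derivative of $\phi$
is a bounded function on $U$, with
\[
\| \phi^{(d)} \|_\infty \leq \gamma^{-1} R^d \psi^{(d)}(\tau)
\leq C^{d+1} d! \qquad \text{for all } d \geq 1.
\]
Here $C$ is independent of $d$, because $\psi$ is analytic at $\tau$.
Thus $\phi$ is smooth and, by Taylor's theorem, real analytic on $U$. By
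Step~1, $\phi(s) = f_0(\bx + s \bv)$ when $\bx + s \bv$ is near $\bz$. The
identity theorem extends this equality to $U$, and so
$f(\bx) = f_0(\bx)$.
\end{proof}

\begin{remark}
The theorem in \cite{BGKP} also covers tuples with $n_-(A^{(p)})$ exactly
equal to $k_p$. Let $\nu_f^=$ be the corresponding analogue of $\nu_f$,
and let $\kappa := 1 + \max_p k_p$. Repeating the last row and column of a
matrix $A$, and adding $\epsilon$ to the new diagonal entry, gives a
matrix congruent to $A \oplus [\epsilon]$. Do this $\kappa$ times to each
component of a test tuple, with small values of $\epsilon$. Take the first
to be positive, so that the last diagonal entry is interior to $I$, and
choose the signs of the others to reach exactly $k_p$ negative
eigenvalues. This shows that
\[
\nu_f(n) \leq \nu_f^=(n + \kappa) \leq \nu_f(n + \kappa).
\]
Hence the zero--one law holds for $\nu_f^=$ as well, and the thresholds
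increase by at most $\kappa$.
\end{remark}

\begin{remark}
Theorem~\ref{Tbgkp} has a counterpart for complex Hermitian matrices
\cite{BGKP}, but the zero--one law fails there. If
$f(z) := z - \overline{z}$ and $A$ is Hermitian, then
$f[A]^\top = -f[A]$, so at most half of the eigenvalues of $f[A]$ are
negative. This proportion is attained by direct sums of the positive
semidefinite matrix
$\left[ \begin{smallmatrix} 1 & i \\ -i & 1 \end{smallmatrix} \right]$.
\end{remark}

\end{document}
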